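\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ddc}{\mathrm{dd^c}}

\title{A short proof that the area is a good enough metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantini, M\"oller and Zachhuber proved that, on a compactified stratum
of finite area $k$-differentials, the powers of the curvature form of the
area metric represent the powers of the first Chern class of the
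tautological bundle. We derive their theorem from the Schwarz lemma, a
crude bound for the area and integration by parts. The proof needs neither
an expansion of the metric at the boundary nor the theory of degenerating
Hodge structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $k$-differential $q$ on a compact Riemann surface $X$ defines a flat
metric with cone points, whose area is finite if all poles have order less
than~$k$. This area gives a hermitian metric~$h$ on the tautological bundle
over a projectivized stratum. For several families of strata, the top power
of the curvature of~$h$ is a multiple of the Masur--Veech volume form. To
compute volumes as intersection numbers, as in \cite{Sau,CMSZ,CMS}, one has
to know that Chern--Weil theory applies to~$h$, although $h$ is singular at
the boundary. This is the main theorem of Costantini, M\"oller and
Zachhuber~\cite{CMZ}. The purpose of this note is to give a short and
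elementary proof of it.

\medskip
\paragraph{\bf The compactification}
Fix $k\geq 1$ and integers $\mu=(m_1,\dots,m_n)$ with $m_i>-k$ and sum
$k(2g-2)$. We write
\[
M=\PP\Omega^k\mathcal{M}_{g,n}(\mu)\quad\subset\quad
\oM=\PP\Xi^k\overline{\mathcal{M}}_{g,n}(\mu)
\]
for the projectivized stratum and its compactification by multi-scale
$k$-differentials \cite{LMS,CMZ}. The setting of the theorem is the
following. The space $\oM$ is a compact complex orbifold with normal
crossing boundary. Its tautological bundle $\cO(-1)$ is pulled back from
the incidence variety compactification~\cite{kdiff}, whose points are
pointed stable curves with a non-zero stable $k$-differential up to scale,
with poles at the marked points bounded by the polar part of~$\mu$.

Concretely, let $\Delta$ be the unit disc and
$\Delta^*=\Delta\smallsetminus\{0\}$. Every point of~$\oM$ is the center of
an orbifold chart $\Delta^N$, with coordinates $z_1,\dots,z_N$, such that:
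\begin{itemize}
\item[(A)] The boundary does not meet $(\Delta^*)^N$.
\item[(B)] The chart carries a family $\cX\to\Delta^N$ of stable curves
with marked sections $s_1,\dots,s_n$. The bundle $\cO(-1)$ is generated by
a holomorphic section~$q$ of
$\omega_{\cX/\Delta^N}^{\otimes k}\bigl((k-1)\sum s_i\bigr)$ that does not
vanish identically on any fiber. Away from the boundary the fiber $X_z$ is
smooth and $q_z$ has type~$\mu$.
\end{itemize}
The section $q$ may vanish on some components of a singular fiber. We use
nothing else about~$\oM$, and even (A) is only a convenience, see
Remark~\ref{rem:general}.

\medskip
\paragraph{\bf The metric}
Let $\wX\to X$ be the canonical $k$-fold cover, on which $q$ becomes the
$k$-th power of a one-form~$\omega$. The area metric on $\cO(-1)|_M$ is
given by
\begin{equation}\label{eq:defh}
h(q)^{1/k}\;=\;\frac i2\int_{\wX}\omega\wedge\overline\omega
\;=\;k\int_X|q|^{2/k},
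\end{equation}
and its curvature form is $F_h=\overline\partial\partial\log h(q)$. If a
form $S$ on~$M$ has locally integrable coefficients on~$\oM$, we write
$[S]$ for the current it defines.

\begin{Thm}[{\cite[Theorem~1.4]{CMZ}}]\label{thm:main}
For every $d\geq1$ the form $\bigl(\frac{i}{2\pi}F_h\bigr)^d$ has locally
integrable coefficients on~$\oM$. The associated current is closed and its
cohomology class is $c_1(\cO(-1))^d$.
\end{Thm}

The proof uses two properties of~$h$. The first is a one-sided curvature
bound that is the same on all holomorphic discs in~$M$
(Lemma~\ref{le:schwarz}). The second is that the area stays away from zero
and grows at most logarithmically (Lemma~\ref{le:growth}). We cut
$(\Delta^*)^N$ into the products of annuli on which $-\log|z_\ell|$ has
size about $2^{a_\ell}$, and cover each of them by one fixed product of
annuli via $z_\ell=w_\ell^{2^{a_\ell}}$. Upstairs, integration by parts
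bounds the mass of the powers of the curvature by a polynomial in
$|a|=\sum a_\ell$. The covering has degree $2^{|a|}$, so the mass
downstairs decays exponentially. This gives both the integrability and the
absence of boundary terms.

\medskip
\paragraph{\bf Earlier work}
The conclusion of the theorem holds for metrics that are good in the sense
of Mumford~\cite{Mum}, but it is shown in~\cite{CMZ} that $h$ is in general
not good. The proof given there expands~$h$ in perturbed period
coordinates, lists the singular terms of its first two derivatives, and
estimates their wedge products case by case. It is extended to linear
submanifolds in~\cite{CMSch}. Koziarz and Nguyen~\cite{KN} found a second
route, see also~\cite{Ngu}. After a finite cover and a modification, they
embed the tautological bundle in the canonical extension of a variation of
Hodge structure and apply a theorem of Koll\'ar \cite[Theorem~5.1]{Kol}.
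The analysis is then contained in that theorem, which rests on the
asymptotic theory of Cattani, Kaplan and Schmid~\cite{CKS}. Pluripotential
theory has been used to prove Chern--Weil formulas for semipositive
singular metrics, for instance in~\cite{BBHJ}, but the curvature of~$h$ is
in general indefinite.

The individual tools used below are known. Lemma~\ref{le:schwarz} is a form
of the standard curvature bound for the Hodge norm, compare
\cite{Gri,For}. Lemma~\ref{le:growth} is a much weaker version of the
expansion in~\cite{CMZ}. Lemma~\ref{le:CLN} is the smooth case of the
Chern--Levine--Nirenberg inequality~\cite{CLN}. We prove all three.
Unwrapping a cusp to a fixed domain is the idea of the quasi-coordinates
used for metrics of Poincar\'e type, see \cite{Kob} and, for dyadic
decompositions of integrals in that setting, \cite{Auv}. The contribution
of this note is the observation that these tools together prove
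Theorem~\ref{thm:main}.

\section{Canonical covers and the Schwarz lemma}

This section concerns smooth curves only. Away from the marked points, the
canonical cover $\wX$ of $(X,q)$ is the set of $k$-th roots of~$q$ in the
cotangent bundle, and $\omega$ is the tautological one-form. We allow $\wX$
to be disconnected. Over the $i$-th marked point $\omega$ has order
$(m_i+k)/\gcd(m_i,k)-1\geq0$, so it is holomorphic.

In a holomorphic family of type~$\mu$ we can write $q=u^kx^{m_i}(dx)^k$
near a point of the $i$-th marked section, with $u$ a unit. There the cover
is the normalization of $y^k=x^{m_i}$, independently of the parameters.
Hence the canonical covers form a holomorphic family of compact Riemann
surfaces. The periods of~$\omega$ vary holomorphically, and in particular
$h$ is smooth on~$M$.

\begin{Lemma}\label{le:schwarz}
Every holomorphic family $(X_t,q_t)_{t\in\Delta}$ of $k$-differentials of
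type~$\mu$ on smooth curves satisfies
\[
\frac{\partial^2}{\partial t\,\partial\bar t}\,\log h(q_t)\Big|_{t=0}
\;\geq\;-k .
\]
\end{Lemma}

\begin{proof}
Identify all the groups $H^1(\wX_t,\CC)$ with $H=H^1(\wX_0,\CC)$ by
parallel transport. The hermitian form
$Q(\alpha)=\frac i2\int\alpha\wedge\overline\alpha$ on~$H$ does not depend
on~$t$. It is positive definite on the subspaces $H^{1,0}_t$ of holomorphic
one-forms, and it is classical that these subspaces depend holomorphically
on~$t$, see \cite[Section~10.2]{Voi}. In the Hodge decomposition
$H=H^{1,0}_0\oplus H^{0,1}_0$ of the central fiber we have
$Q(x+y)=\|x\|^2-\|y\|^2$, for hermitian norms on the two summands.

It follows that $H^{1,0}_t\cap H^{0,1}_0=0$. So $H^{1,0}_t$ is the graph of
a linear map $Z_t\colon H^{1,0}_0\to H^{0,1}_0$, holomorphic in~$t$, with
$Z_0=0$. The positivity of $Q$ on the graph means that $\|Z_t\|<1$. The
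Schwarz lemma, applied to $t\mapsto\langle Z_tx,y\rangle$ for unit vectors
$x$ and~$y$, improves this to $\|Z_t\|\leq|t|$.

Write the class of $\omega_t$ as $x_t+Z_tx_t$, where $x_t\in H_0^{1,0}$ is
non-zero and holomorphic in~$t$. Then
\[
h(q_t)^{1/k}\;=\;\|x_t\|^2-\|Z_tx_t\|^2\;\geq\;(1-|t|^2)\,\|x_t\|^2 ,
\]
with equality at $t=0$. The difference of the logarithms of the two sides
thus has a minimum at~$0$. Since $\log\|x_t\|^2$ is subharmonic, we get at
$t=0$
\[
\tfrac1k\,\partial_t\partial_{\bar t}\log h(q_t)\;\geq\;
\partial_t\partial_{\bar t}\log(1-|t|^2)
+\partial_t\partial_{\bar t}\log\|x_t\|^2\;\geq\;-1. \qedhere
\]
\end{proof}

\section{The size of the area near the boundary}

At the boundary we only need the order of magnitude of~$h$. We read it off
from the last expression in~\eqref{eq:defh}, so that no covers of singular
curves are involved. From now on $C$ denotes a positive constant that may
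change from line to line.

\begin{Lemma}\label{le:growth}
After shrinking a chart as in {\rm(A)} and {\rm(B)} about its center and
rescaling the coordinates, we have
\[
C^{-1}\;\leq\;h(q_z)^{1/k}\;\leq\;
C\Bigl(1-\sum_{\ell=1}^N\log|z_\ell|\Bigr)
\qquad\text{for all } z\in(\Delta^*)^N .
\]
\end{Lemma}

\begin{proof}
Choose a smooth unmarked point of $X_0$ where $q_0$ does not vanish, and a
fiber coordinate~$x$ there. For small~$z$ the function $q_z/(dx)^k$ is
bounded away from zero on a fixed $x$-disc. This gives the lower bound.

For the upper bound, we cover $X_0$ by finitely many open subsets of~$\cX$
of the following two kinds. By properness they also cover the nearby
fibers.

Near a smooth point of~$X_0$, marked or not, the fibers are discs $|x|<1$
and $q=b\,x^{1-k}(dx)^k$ with $b$ bounded. The area of such a disc is at
most $C\int_0^1r^{2/k-1}dr<\infty$.

Near a node the family is $\{xy=f(z),\ |x|,|y|<1\}$ with $f$ holomorphic,
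and $q=b\,(dx/x)^k$ with $b$ bounded. The fiber over $z\in(\Delta^*)^N$ is
the annulus $|f(z)|<|x|<1$, whose area is at most $-C\log|f(z)|$. As $f$
has no zeros outside the coordinate hyperplanes, it is a unit times a
monomial in the~$z_\ell$. Adding up the contributions proves the claim.
\end{proof}

\section{The curvature represents the Chern class}

Let $\ddc=\frac{i}{2\pi}\partial\overline\partial$. Fix a smooth hermitian
metric $h_0$ on $\cO(-1)$ over all of~$\oM$, and define on~$M$
\[
\varphi=\log(h/h_0),\qquad
\Phi_j=\varphi\,(\ddc\varphi)^{j-1}\qquad(j\geq1),
\]
so that $\ddc\Phi_j=(\ddc\varphi)^j$. The theorem reduces to two local
statements.

\begin{Prop}\label{prop:integrable}
The forms $\Phi_j$ and $\ddc\Phi_j$ have locally integrable coefficients
on~$\oM$.
\end{Prop}

\begin{Prop}\label{prop:stokes}
The equality of currents $\ddc[\Phi_j]=[\ddc\Phi_j]$ holds on~$\oM$.
\end{Prop}

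\begin{proof}[Proof of Theorem~\ref{thm:main}]
The smooth closed form $\theta=\frac i{2\pi}F_{h_0}$ represents
$c_1(\cO(-1))$, and $\frac i{2\pi}F_h=\theta-\ddc\varphi$ on~$M$. By the
binomial formula and the two propositions, the $d$-th power of this form is
locally integrable and
\[
\Bigl[\bigl(\tfrac i{2\pi}F_h\bigr)^d\Bigr]\;=\;[\theta^d]
+\ddc\Bigl(\sum_{j=1}^d(-1)^j\binom dj\,\theta^{d-j}\wedge[\Phi_j]\Bigr).
\]
The last term is an exact current.
\end{proof}

We prepare the proof of the propositions with an inequality for smooth
functions on a fixed domain. Let $\beta=\ddc|w|^2$ on~$\CC^N$. Norms of
forms refer to their coefficients in the coordinates~$w$.

\begin{Lemma}[Chern--Levine--Nirenberg]\label{le:CLN}
Let $K$ be a compact subset of a bounded open set $V\subset\CC^N$. There is
a constant $C=C(K,V)$ with the following property. If $B>0$ and $u$ is a
smooth real function on~$V$ with $|u|\leq B$ and $\ddc u\geq-B\beta$, then
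\[
\|(\ddc u)^j\|_{L^1(K)}\;\leq\;CB^j\qquad\text{for } 0\leq j\leq N .
\]
\end{Lemma}

\begin{proof}
By scaling we may take $B=1$. Then $v=u+|w|^2$ satisfies $\ddc v\geq0$ and
$|v|\leq C$. Since $\ddc u=\ddc v-\beta$, it suffices to bound the powers of
$\ddc v$. Diagonalizing $\ddc v$ at a point shows that the coefficients of
$(\ddc v)^j$ are bounded by a constant times the density of the
non-negative form $(\ddc v)^j\wedge\beta^{N-j}$.

We bound the integral of this form over every compact subset by induction
on~$j$, the case $j=0$ being clear. Let $\chi\geq0$ be smooth with compact
support $K'\subset V$ and equal to~$1$ on~$K$. Then
$v\,\ddc\chi\leq C\beta$, and integration by parts gives
\begin{align*}
\int_K(\ddc v)^j\wedge\beta^{N-j}
&\;\leq\;\int_V\chi\,(\ddc v)^j\wedge\beta^{N-j}
\;=\;\int_Vv\,\ddc\chi\wedge(\ddc v)^{j-1}\wedge\beta^{N-j}\\
&\;\leq\;C\int_{K'}(\ddc v)^{j-1}\wedge\beta^{N-j+1}. \qedhere
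\end{align*}
\end{proof}

Now fix a chart as in Lemma~\ref{le:growth}. For $a\in\ZZ_{\geq0}^N$ let
$|a|=\sum a_\ell$ and
\[
p_a\colon\Delta^N\to\Delta^N,\qquad
p_a(w)=\bigl(w_1^{2^{a_1}},\dots,w_N^{2^{a_N}}\bigr).
\]
This map restricts to an unramified self-covering of $(\Delta^*)^N$ of
degree $2^{|a|}$. We take
\[
K=\{e^{-4}\leq|w_\ell|\leq e^{-1}\ \text{for all }\ell\}\;\subset\;
V=\{e^{-5}<|w_\ell|<e^{-1/2}\ \text{for all }\ell\}.
\]
All constants below are independent of~$a$. The sets $p_a(V)$ lie in the
compact polydisc of radius $e^{-1/2}$. By Cauchy's estimates, the
derivatives of $p_a$ of any given order are bounded on~$V$ uniformly
in~$a$. Therefore
\begin{equation}\label{eq:smooth}
\sup_a\|p_a^*\xi\|_{C^2(V)}<\infty
\qquad\text{for every smooth form $\xi$ on $\Delta^N$.}
\end{equation}

\begin{Lemma}\label{le:upstairs}
If $S$ is $\Phi_j$ or $\ddc\Phi_j$, then
$\|p_a^*S\|_{L^1(K)}\leq C(1+|a|)^j$.
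\end{Lemma}

\begin{proof}
Let $u_a=p_a^*\varphi$. The two pullbacks are $u_a(\ddc u_a)^{j-1}$ and
$(\ddc u_a)^j$. So it suffices to check that $u_a$ satisfies the hypotheses
of Lemma~\ref{le:CLN} with $B=C(1+|a|)$. We have
$u_a=p_a^*\log h(q)-p_a^*\log h_0(q)$, and the second term is bounded in
$C^2(V)$ by~\eqref{eq:smooth}. For the first term, Lemma~\ref{le:growth}
gives on~$V$
\[
|p_a^*\log h(q)|\;\leq\;C+k\log\Bigl(1+5\sum_\ell2^{a_\ell}\Bigr)
\;\leq\;C(1+|a|).
\]
If $w\in V$ and $\nu\in\CC^N$ is a unit vector, then
$t\mapsto p_a(w+e^{-5}t\nu)$ maps $\Delta$ into $(\Delta^*)^N$.
Lemma~\ref{le:schwarz}, applied to the families over these discs, gives
\[
\ddc\,p_a^*\log h(q)\;\geq\;-k\,e^{10}\beta\qquad\text{on } V. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:integrable}
and~\ref{prop:stokes}]
Both statements are local, so it suffices to prove them on the neighborhood
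$U=\{|z_\ell|<e^{-2}\text{ for all }\ell\}$ of the center of the chart. All
integrals may be taken over $(\Delta^*)^N$, whose complement has measure
zero.

Choose a smooth non-increasing function $\psi$ on~$\RR$ that equals~$1$ on
$(-\infty,1]$ and~$0$ on $[2,\infty)$. Then $\sigma(x)=\psi(x/2)-\psi(x)$
is non-negative and supported in $[1,4]$, and the telescoping sum
$\sum_{m\geq0}\sigma(2^{-m}x)$ equals~$1$ for $x\geq2$. Put
\[
\rho_a(z)\;=\;\prod_{\ell=1}^N\sigma\bigl(-2^{-a_\ell}\log|z_\ell|\bigr).
\]
These functions have compact support in $(\Delta^*)^N$. Their sum is
locally finite there and equals~$1$ on $U\cap(\Delta^*)^N$. Moreover
$p_a^*\rho_a=\rho_0$ does not depend on~$a$ and is supported in~$K$.

Let $\xi$ be a smooth form on $\Delta^N$, and let $\eta_a$ be either
$\rho_a\xi$ or $\ddc(\rho_a\xi)$. Then $p_a^*\eta_a$ is $\rho_0\,p_a^*\xi$
or $\ddc(\rho_0\,p_a^*\xi)$. It is thus supported in~$K$, and uniformly
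bounded by~\eqref{eq:smooth}. Let $S$ be $\Phi_j$ or $\ddc\Phi_j$, and
suppose that $S\wedge\eta_a$ has top degree. Since $p_a$ has degree
$2^{|a|}$, Lemma~\ref{le:upstairs} gives
\begin{equation}\label{eq:sum}
\sum_a\int|S\wedge\eta_a|
\;=\;\sum_a2^{-|a|}\int_K|p_a^*S\wedge p_a^*\eta_a|
\;\leq\;C\sum_a\frac{(1+|a|)^j}{2^{|a|}}\;<\;\infty .
\end{equation}

For $\eta_a=\rho_a\xi$ this shows that $\int_U|S\wedge\xi|<\infty$. Letting
$\xi$ run through the forms with constant coefficients, we obtain
Proposition~\ref{prop:integrable}.

Now let $\xi$ have degree $2N-2j$ and compact support in~$U$. Each
$\rho_a\xi$ has compact support in $(\Delta^*)^N$, where $\Phi_j$ is
smooth. So Stokes' theorem applies to it, and
\[
\int\Phi_j\wedge\ddc\xi
\;=\;\sum_a\int\Phi_j\wedge\ddc(\rho_a\xi)
\;=\;\sum_a\int\ddc\Phi_j\wedge\rho_a\xi
\;=\;\int\ddc\Phi_j\wedge\xi .
\]
The two exchanges of sum and integral are justified by~\eqref{eq:sum}. This
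proves Proposition~\ref{prop:stokes}.
\end{proof}

\begin{Rem}\label{rem:general}
The families in (B) were never required to be universal, and (A) can always
be arranged by resolution of singularities. Both propositions descend from
a resolution, since one can pull back test forms. So the argument does not
depend on the multi-scale construction. For example, let $Y$ be an
irreducible subvariety of~$\oM$, or of the incidence variety
compactification, that is not contained in the boundary. Applying the proof
to a resolution of~$Y$ shows that the integral of
$(\frac i{2\pi}F_h)^{\dim Y}$ over $Y\cap M$ converges absolutely and
equals $\int_Yc_1(\cO(-1))^{\dim Y}$. Formulas of this kind were obtained
by other means in \cite{KN,CMSch,Ngu}.
\end{Rem}

\end{document}
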